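\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Distribution-free functionals of hulls of random walks]
{Distribution-free functionals of convex and positive hulls of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

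\begin{abstract}
The expected face numbers of the convex hull and the positive hull of a random walk in $\R^d$ are known to be distribution-free. We prove that there are no other combinatorial identities of this kind. For each fixed number of steps $n>(d+2)^2/4$, a function of the face lattice has a distribution-free expectation if and only if it is an affine function of the $f$-vector. The same holds for positive hulls of random bridges. In particular, the absorption event of the multidimensional Sparre Andersen theorem and its complement are the only non-trivial combinatorial events of the positive hull with a distribution-free probability. The convex hull has no such event.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem}

\subsection{Introduction}
Let $S_k=\xi_1+\ldots+\xi_k$ be a random walk in $\R^d$ with $S_0=0$. A quantity attached to the walk is called \emph{distribution-free} if it takes the same value for all increment distributions satisfying suitable symmetry and general position assumptions. In dimension one, Sparre Andersen~\cite{SA49,SA54} found that the probability of staying positive has this property. So does the entire law of the number of sides of the convex minorant.

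Several multidimensional versions are known. Vysotsky and Zaporozhets~\cite{VZ} for $d=2$, and Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ15} for all $d$, showed that the probability that $\conv\{S_1,\ldots,S_n\}$ contains the origin is distribution-free. The expected face numbers of the convex hull were computed in~\cite{KVZ17}. Godland and Kabluchko~\cite{GK} obtained the expected face numbers and angle sums of positive hulls of walks and bridges. These results parallel the formulas of Wendel~\cite{We}, Cover and Efron~\cite{CE}, and Hug and Schneider~\cite{HS} for independent vectors. For $n=d+1$ steps, even the law of the combinatorial type of the convex hull is distribution-free, by work of Panzo~\cite{Pa} and of Kabluchko and Panzo~\cite{KP}.

It is natural to ask how far this phenomenon goes. Is there a distribution-free formula for the variance of a face number, for the probability that the hull is neighborly, or for the expected number of vertices of a given degree? The number of combinatorial types grows rapidly with $n$, so there is room for many identities. We answer the question for all functions of the combinatorial type at once. As soon as $n>(d+2)^2/4$, every such identity is a linear combination of the known ones.

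\subsection{Hulls of random walks and bridges}\label{sec:models}
We consider three models. In each of them we assume \emph{general position}: any $d$ of the vectors $S_1,\ldots,S_n$ (of $S_1,\ldots,S_{n-1}$ for a bridge) are linearly independent a.s. Each model comes with a class of \emph{admissible} laws and a much smaller class of \emph{standard} laws.

\subsubsection*{Convex hulls}
Put $H_n:=\conv\{S_0,\ldots,S_n\}$. A law is admissible if $\xi_1,\ldots,\xi_n$ are exchangeable. It is standard if they are i.i.d.\ with a symmetric density.

\subsubsection*{Type $B+$}
Put $C_n^B:=\pos\{S_1,\ldots,S_n\}$. A law is admissible if it is invariant under permutations and sign changes of the increments. The standard laws are the same as for $H_n$.

\subsubsection*{Type $A+$}
Put $C_n^A:=\pos\{S_1,\ldots,S_{n-1}\}$. A law is admissible if the increments are exchangeable and $S_n=0$. It is standard if $\xi_i=\eta_i-\frac1n(\eta_1+\ldots+\eta_n)$, where the $\eta_i$ are i.i.d.\ with a density.

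\medskip
Standard laws are admissible. Almost surely, $H_n$ is a simplicial $d$-polytope, and each of the two cones is either $\R^d$ or a cone over a simplicial $(d-1)$-polytope.

\section{Main results}

\subsection{Combinatorial functionals}
A \emph{combinatorial functional} is a real function $F$ on polytopes or cones which depends only on the isomorphism class of the face lattice. For cones, $F(\R^d)$ is an additional arbitrary value. No positivity, growth or additivity is assumed.

The basic examples are the numbers $f_k$ of $k$-dimensional faces, $0\le k\le d-1$, with $f_k(\R^d)=0$. By~\cite[Theorem~1.2]{KVZ17} and~\cite[Section~2.3]{GK}, every admissible law satisfies
\begin{align}
\E f_k(H_n)&=\frac{2\cdot k!}{n!}\sum_{r\ge0}\stirling{n+1}{d-2r}\stirlingsec{d-2r}{k+1},\label{eq:fH}\\
\E f_k(C_n^B)&=\frac{2\cdot k!}{2^{n-k}n!}\sum_{r\ge0}B[n,d-2r-1]\,B\{d-2r-1,k\},\label{eq:fB}\\
\E f_k(C_n^A)&=\frac{2(k+1)!}{n!}\sum_{r\ge0}\stirling{n}{d-2r}\stirlingsec{d-2r}{k+1}.\label{eq:fA}
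\end{align}
The brackets denote the Stirling numbers of both kinds and their $B$-analogues, as in~\cite{GK}. We only use that the right-hand sides do not depend on the law.

\subsection{Classification of distribution-free functionals}

\begin{theorem}\label{thm:hull}
Fix $d\ge2$ and $n>(d+2)^2/4$. For a combinatorial functional $F$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E F(H_n)$ is the same for all admissible laws.
\item $\E F(H_n)$ is the same for all standard laws.
\item There are constants $c,c_0,\ldots,c_{d-1}$ such that $F=c+\sum_k c_kf_k$ on all simplicial $d$-polytopes with at most $n+1$ vertices.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cone}
Fix $d\ge3$ and $n>(d+2)^2/4$. Let either $C_n=C_n^B$ and $N=n$, or $C_n=C_n^A$ and $N=n-1$. For a combinatorial functional $F$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
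\item $\E F(C_n)$ is the same for all admissible laws.
\item $\E F(C_n)$ is the same for all standard laws.
\item There are constants $c,c_0,\ldots,c_{d-1}$ such that $F=c+\sum_k c_kf_k$ on $\R^d$ and on all cones over simplicial $(d-1)$-polytopes with at most $N$ vertices.
\end{enumerate}
\end{theorem}

We stress that the hypothesis concerns a single value of $n$. The proofs are given in Section~\ref{sec:proofs}. By the Dehn--Sommerville equations, the distribution-free functionals form a space of dimension $\lfloor d/2\rfloor+1$ for $H_n$, and $\lfloor(d-1)/2\rfloor+2$ for the cones.

\begin{remark}
Regard the law of the combinatorial type as a vector indexed by the types. By linear duality, the theorems say that these vectors affinely span the whole space defined by total mass one and by~\eqref{eq:fH}, \eqref{eq:fB} or~\eqref{eq:fA}, respectively.
\end{remark}

\subsection{Special cases: Events and moments}
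In this subsection $d$ and $n$ are as in the theorems. Put $m=d$ and $N=n+1$ for $H_n$, and put $m=d-1$ for the cones. Then $N\ge m+4$.

Up to combinatorial equivalence, the simplicial $m$-polytopes with at most $m+2$ vertices are the duals $T_i$ of the products of simplices $\Delta_i\times\Delta_{m-i}$, where $0\le i\le\lfloor m/2\rfloor$. The $g$-vector of $T_i$ consists of $i+1$ ones followed by zeros. We obtain the following standard fact; see~\cite[Chapters~6 and~8]{Zi}.
\begin{equation}\label{eq:basis}
\text{The $f$-vectors of the $T_i$ are a basis of the span of all simplicial $f$-vectors.}
\end{equation}

\begin{corollary}
Let $\mathcal P$ be a property of face lattices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the probability that $H_n$ has $\mathcal P$ is distribution-free, then all simplicial $d$-polytopes with at most $n+1$ vertices have $\mathcal P$, or none has.
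\item If the probability that $C_n$ has $\mathcal P$ is distribution-free, then this event is a.s.\ trivial, or equal to $\{C_n=\R^d\}$, or equal to $\{C_n\ne\R^d\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Regard the indicator $F$ of $\mathcal P$ as a function on simplicial $m$-polytopes with at most $N$ vertices. It is affine in the $f$-vector. Passing to the complement, assume that $F(T_0)=0$.

For a connected sum $T\#T'$, the vector $f(T\#T')-f(T)-f(T')$ is constant. Hence $F(T\#T')=F(T)+F(T')+\kappa$ for a constant $\kappa$. The sums of two and three simplices give $\kappa,2\kappa\in\{0,1\}$, so $\kappa=0$. The polytope $T_i\#T_i$ has at most $m+4$ vertices, so $2F(T_i)\in\{0,1\}$ and $F(T_i)=0$. By~\eqref{eq:basis} and Euler's relation, $F$ vanishes identically.
\end{proof}

\begin{corollary}
For $0\le k\le d-1$, neither the variance of $f_k(H_n)$ nor any moment of order $p\ge2$ is distribution-free. The same is true of $f_k(C_n)$ for $1\le k\le d-1$.
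\end{corollary}

\begin{proof}
The $f$-vectors of stacked polytopes with $m+1$, $m+2$ and $m+3$ vertices form an arithmetic progression in which each face number is strictly increasing. Thus $f_k^p$ is not affine in the $f$-vector. The claim on the variance follows because the mean is distribution-free.
\end{proof}

\section{Comparison to earlier results}

The papers quoted in the introduction prove that particular quantities are distribution-free, and Bolotin and Zaporozhets~\cite{BZ} treat absorption without symmetry or general position. Theorems~\ref{thm:hull} and~\ref{thm:cone} go in the opposite direction. They are consistent with~\cite{Pa,KP}: for $n=d+1$, \emph{every} functional of $H_n$ is affine in the $f$-vector, by~\eqref{eq:basis}. A related completeness theorem is due to Streltsova and Wagner~\cite{SW}, who determine all linear relations among the face numbers of levels in a simple arrangement. Their relations concern a fixed finite list of numbers, whereas ours involve arbitrary functions of the face lattice.

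Wall-crossing was introduced into this subject by Kabluchko and Tarasov~\cite{KT}. They move the increments across one determinantal wall and show that the changes in the absorption count cancel. We cross several walls simultaneously and study mixed differences, in the spirit of Vassiliev's finite type invariants~\cite{Va}. Crossing a single wall changes the hull by a bistellar flip~\cite{Pach}.

The main difficulty is that the hypothesis gives only one number, a sum over $n!$ or $2^nn!$ rearranged walks, whose hulls have many different types. From this sum we must extract information on one polytope. We do so by choosing the order in which the walk visits the vertices of the polytope. With a suitable order, the walls force every contributing rearrangement to retrace the same path, up to changes which can be removed by induction. The order is constructed with the help of Woodall's theorem on Hamiltonian cycles.

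\begin{remark}
Two questions remain open. We do not know whether the classification holds for all $n\le(d+2)^2/4$; the bound is needed to find a spare index in Lemma~\ref{lem:transverse}. We also do not classify metric functionals, such as the angle sums $Y_{m,l}$ and $Z_{j,k}$ of~\cite{GK}.
\end{remark}

\section{Proofs}\label{sec:proofs}

In both theorems, (iii)$\Rightarrow$(i) follows from~\eqref{eq:fH}--\eqref{eq:fA}, and (i)$\Rightarrow$(ii) is trivial. From now on we assume~(ii). Section~\ref{sec:det} turns this into a deterministic identity. Sections~\ref{sec:walls} and~\ref{sec:trans} study mixed differences of $F$, and Section~\ref{sec:rigid} constructs the order of the vertices. In Section~\ref{sec:vanish} we show that all mixed differences of order at least two vanish, and Section~\ref{sec:end} concludes.

\subsection{Reduction to deterministic increments}\label{sec:det}
We treat the three models together. Deterministic increments $x=(x_1,\ldots,x_n)$, with zero sum in the $A$-case, define a tuple $a(x)$ of $N$ vectors in $\R^D$.
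\begin{itemize}
\item For the cones, $D=d$ and $a(x)$ lists the partial sums which generate the cone.
\item For the convex hull, $D=d+1$, $N=n+1$, and $a(x)$ lists the vectors $(1,S_0),\ldots,(1,S_n)$.
\end{itemize}
In all cases $F$ becomes a function $F(a)$ of the combinatorial type of $\pos a$. The assumptions on $d$ and $n$ imply
\begin{equation}\label{eq:N}
D\ge3,\qquad N>1+\tfrac14(D+1)^2\ge D+2.
\end{equation}

Let $W$ be the group of permutations of the increments in the $A$-case, and the group of signed permutations in the other two cases. Call $x$ \emph{regular} if any $D$ vectors of $a(gx)$ are independent for every $g\in W$.

\begin{lemma}\label{lem:det}
The sum $\sum_{g\in W}F(a(gx))$ is the same for all regular $x$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the uniform distribution on the union of the $\varepsilon$-balls around $x_i$ and $-x_i$. In the $A$-case use only the ball around $x_i$. Consider the standard law obtained from the mixture $\sum_ip_i\rho_i$. The expectation of $F$ is a homogeneous polynomial of degree $n$ in $p_1,\ldots,p_n$. By~(ii) it equals $c\,(p_1+\ldots+p_n)^n$, with $c$ independent of $x$. For small $\varepsilon$, the coefficient of $p_1\cdots p_n$ is $n!\,|W|^{-1}\sum_gF(a(gx))$. This proves the claim.
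\end{proof}

\subsection{Wall configurations}\label{sec:walls}
Let $a=(a_1,\ldots,a_N)$ be vectors in $\R^D$, regarded also as linear forms, and put
\[
P(a):=\{u\in\R^D: a_i(u)\ge0\text{ for all }i\}.
\]
Up to sign, this is the dual of $\pos a$. We refer to its extreme rays, and to vectors spanning them, as \emph{vertices}.

We call $a$ a \emph{wall configuration} with sets $X_1,\ldots,X_k$, where $k\ge0$, if $P(a)$ is pointed, has interior points, and the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item There are distinct vertices $z_1,\ldots,z_k$ such that $X_l=\{i:a_i(z_l)=0\}$ has $D$ elements, and any $D-1$ of the corresponding vectors are independent.
\item Every other vertex is \emph{simple}, that is, exactly $D-1$ of the $a_i$ vanish there.
\item Each $X_l$ contains an index $p_l\notin X_1\cup\ldots\cup X_{l-1}$.
\end{enumerate}
By~(W1), two of the sets share at most $D-2$ indices. An index is \emph{free} if it lies in no $X_l$. For $k\ge2$ we call $J:=X_1\cap\ldots\cap X_k$ the \emph{common set}. In that case all $p_l$ can be chosen outside $J$.

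By moving $a_{p_1},\ldots,a_{p_k}$ in turn, we can give arbitrary small values to the determinants $\det(a_i:i\in X_l)$. Under a small perturbation, the simple vertices persist. If the $l$-th determinant becomes non-zero, then $z_l$ is replaced by simple vertices, in a way which depends only on the sign $s_l$ of that determinant. Let $a^s$ be a perturbation with signs $s\in\{\pm1\}^k$, and define the \emph{mixed difference}
\begin{equation}\label{eq:theta}
\Theta(a):=\sum_{s\in\{\pm1\}^k}s_1\cdots s_k\,F(a^s).
\end{equation}
Its overall sign depends on the orientation of the determinants. A small perturbation which keeps all $X_l$ dependent is again a wall configuration, with the same value of $\Theta$.

The next lemma removes accidental dependencies. It uses Rado's theorem~\cite{Ra}: one can choose linearly independent vectors from subspaces $E_1,\ldots,E_k$, one from each, if and only if $\dim\sum_{l\in I}E_l\ge|I|$ for all $I$.

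\begin{lemma}\label{lem:generic}
Let $V_1,\ldots,V_k$ be $e$-dimensional subspaces of a finite-dimensional space $\Lambda$ such that
\begin{equation}\label{eq:rado}
\dim\sum_{l\in I}V_l\ge e+|I|\qquad\text{whenever }|I|\ge2.
\end{equation}
Let a linear map $x:\Lambda\to\R^e$ annihilate linearly independent vectors $c_l\in V_l$. Given finitely many other $e$-dimensional subspaces $\Phi$, there are maps arbitrarily close to $x$ which are injective on each $\Phi$ and on no $V_l$.
\end{lemma}

\begin{proof}
The subspaces $(V_l+\Phi)/\Phi$ satisfy Rado's condition, by~\eqref{eq:rado} and because $V_l\ne\Phi$. Hence generic vectors $c_l'\in V_l$ are independent modulo each $\Phi$. Choose them close to the $c_l$. There are maps close to $x$ which annihilate all $c_l'$. A generic one among them is injective on each $\Phi$, since $\Phi\cap\lin\{c_1',\ldots,c_k'\}=\{0\}$.
\end{proof}

For a wall configuration, take $\Lambda=\R^N$ and $V_l=\R^{X_l}$, and let $c_l$ be the linear dependence supported on $X_l$. The $c_l$ are independent by~(W3). In any subfamily of at least two sets, the first two cover at least $D+2$ indices, and each later one adds a new index. This gives~\eqref{eq:rado}. We may therefore always perturb $a$ so that the $X_l$ are its only dependent $D$-sets.

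\begin{lemma}\label{lem:move}
Let $a,a'$ be wall configurations with the same sets which differ only at one free index $p$. If $k=0$, assume that $P(a)\cap P(a')$ has interior points. Then $\Theta(a)-\Theta(a')$ is a sum of terms $\pm\Theta(b)$, where each $b$ is a wall configuration with sets $X_1,\ldots,X_k,X_{k+1}$ and $p\in X_{k+1}$.

If $k\ge2$ and $a'_p-a_p\in\lin\{a_c:c\in J\}$, then we can arrange that $J\not\subseteq X_{k+1}$ in every term.
\end{lemma}

\begin{proof}
Perturb as above, retaining the condition on $a'_p-a_p$ if it is assumed. Let $Q$ be the cone defined by all inequalities except the $p$-th. It is pointed by~\eqref{eq:N}, and its vertices other than the $z_l$ are simple.

Move a form $v$ along the segment from $a_p$ to $a'_p$. It stays positive at every $z_l$ and at some interior point of $Q$. After a further small perturbation of the endpoints, $v$ vanishes at no more than one vertex of $Q$ at a time. As long as it vanishes at none, we have a wall configuration and $\Theta$ is locally constant. When $v$ vanishes at a vertex $z$, we have a wall configuration $b$ with one more set. This set consists of $p$ and the $D-1$ indices of the forms defining $z$. By~\eqref{eq:theta}, the jump at this moment is $\pm\Theta(b)$.

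For the last claim, note that $a_p$ vanishes at no vertex of $Q$. At a vertex where all $a_c$ with $c\in J$ vanish, the value of $v$ stays close to that of $a_p$. So no such vertex is crossed.
\end{proof}

\subsection{Independence of the transverse directions}\label{sec:trans}
Let $k\ge2$ and $j=|J|$. Let $L$ be the common kernel of the $a_c$ with $c\in J$, and put $\alpha_i:=a_i|_L$. All $z_l$ lie in $L$. From now on we let $s_l$ be the sign of $\det(\alpha_i:i\in X_l\setminus J)$ with respect to a fixed basis of $L$, and we form $a^s$ by moving only the vectors outside $J$.

\begin{lemma}\label{lem:transverse}
Assume that $\Theta$ vanishes on all wall configurations with at least two sets whose common set has fewer than $j$ elements. Let $a$ and $b$ be wall configurations with the same sets, the same $L$, and the same $\alpha_i$ for $i\notin J$. Then $\Theta(a)=\Theta(b)$.
\end{lemma}

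\begin{proof}
There is nothing to prove for $j=0$, so let $1\le j\le D-2$.

\smallskip\noindent\textsc{Step 1: Finding a free index.}
Choose a minimal subfamily of the $X_l$ with intersection $J$, and let $\kappa\ge2$ be its size. For each member there is an index lying in all other members but not in this one. Each member contains $\kappa-1$ of these $\kappa$ indices. So the subfamily covers at most
\[
j+\kappa+\kappa(D-j-\kappa+1)\le j+\tfrac14(D-j+2)^2\le1+\tfrac14(D+1)^2<N
\]
indices. The middle inequality follows from convexity in $j$, by checking $j=1$ and $j=D-2$.

We can prescribe the signs of the determinants outside the subfamily while keeping those inside equal to zero. Use the same perturbations of the $\alpha_i$ for $a$ and $b$. This writes $\Theta(a)$ and $\Theta(b)$ as matching signed sums of mixed differences for the subfamily. Hence we may assume that there is a free index $p$.

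\smallskip\noindent\textsc{Step 2: Making the cone thin.}
Use coordinates $(w,y)$ with $w\in L$ and $y_c=a_c(u)$ for $c\in J$. Then
\[
a_i=\alpha_i(w)+\sum_{c\in J}\beta_i^cy_c\qquad(i\notin J).
\]
In its own coordinates, $b$ has the same form. We must show that $\Theta$ does not depend on $\beta$.

Replace $a_p$ by $\alpha_p-t\sum_{c\in J}y_c$ with $t$ large. We shall see in Step~3 that the result is a wall configuration. By the last part of Lemma~\ref{lem:move} and our assumption, $\Theta$ does not change.

Now rescale the $y_c$ by $t$. Put $K:=J\cup\{p\}$ and $y_p:=\alpha_p-\sum_{c\in J}y_c$. Up to positive factors, the configuration becomes a member of the family
\begin{equation}\label{eq:family}
a_c=y_c\quad(c\in K),\qquad a_i=\alpha_i+\sum_{c\in K}\ell_i^c\,y_c\quad(i\notin K),
\end{equation}
where all $\ell_i^c$ are small. Namely, $\ell^p=0$ and $\ell^c=\beta^c/t$ for $c\in J$.

\smallskip\noindent\textsc{Step 3: The types in the family~\eqref{eq:family}.}
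Let $\sum_{i\in X_l\setminus J}\gamma_i^l\alpha_i=0$ be the linear dependence at $z_l$. All its coefficients are non-zero. Put $\lambda_l(\ell^c):=\sum_i\gamma^l_i\ell^c_i$. We choose the sign of $\gamma^l$ so that $\sgn\lambda_l(\ell^p)=s_l$. By~(W3), the linear forms $\lambda_1,\ldots,\lambda_k$ are independent.

For $\ell=0$, the cone consists of the points with $w\in P(a)\cap L$, with $y_c\ge0$ for $c\in K$, and with $\sum_{c\in K}y_c=\alpha_p(w)$. At each of its non-zero points the vanishing forms are independent, unless $w$ is a multiple of some $z_l$. So for small $\ell$, all vertices away from the fibres over the $z_l$ are simple and do not depend combinatorially on $\ell$.

Near the fibre over $z_l$ we may normalize $\alpha_p=1$. Then $y$ ranges over a simplex with corners indexed by $K$. The values $\zeta_i=a_i(u)$, for $i\in X_l\setminus J$, are subject only to
\[
\zeta_i\ge0,\qquad\sum_i\gamma^l_i\zeta_i=\sum_{c\in K}\lambda_l(\ell^c)\,y_c.
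\]
Suppose that all the signs $s_l^c:=\sgn\lambda_l(\ell^c)$ are non-zero. Over the corner $c$ there is one vertex for each $i$ with $\sgn\gamma_i^l=s_l^c$. Over the edge $cc'$ there is one vertex, with $\zeta=0$, exactly when $s_l^c\ne s_l^{c'}$. There are no other vertices near this fibre. Hence $F$ is a function $f((s^c)_{c\in K})$ of these signs, and all sign patterns occur.

If $\lambda_l(\ell^c)=0$ for exactly one $c$, then there is exactly one non-simple vertex near the fibre. It satisfies~(W1) with the set
\[
X_l^c:=(X_l\setminus J)\cup(K\setminus\{c\}).
\]
Note that $X_l^p=X_l$. In Step~2 we have $\lambda_l(\beta^c)\ne0$ for $c\in J$, since otherwise $X_l\setminus\{c\}$ would be dependent. So the configuration obtained there is a wall configuration, and
\begin{equation}\label{eq:thin}
\Theta(a)=\sum_{s^p\in\{\pm1\}^k}s^p_1\cdots s^p_k\;f\big(s^p,(s^c)_{c\in J}\big)
\end{equation}
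for certain signs $(s^c)_{c\in J}$ determined by $\beta$.

\smallskip\noindent\textsc{Step 4: Changing the signs.}
Reverse one sign $s_l^c$ with $c\in J$. For each of the two values of $s_l^p$, the corresponding part of~\eqref{eq:thin} changes by a $k$-fold difference of $f$ in the variables $s_{l'}^p$, $l'\ne l$, and $s_l^c$. Up to sign, this is $\Theta$ of a wall configuration in the family~\eqref{eq:family} with sets $X_{l'}$, $l'\ne l$, and $X_l^c$. Condition~(W3) holds because $p$ lies only in the last set. The common set is $J\setminus\{c\}$, so the difference vanishes by assumption. Thus~\eqref{eq:thin} does not depend on $\beta$.
\end{proof}

\subsection{Rigid orders}\label{sec:rigid}
This subsection is purely combinatorial. Let $X_1,\ldots,X_k$, with $k\ge2$, be sets of the same size. Let $J$ be their intersection and put $U:=\bigcup_lX_l\setminus J$. Assume that $|X_l|\ge3$, that $q:=|X_l\setminus J|\ge2$, and that $|J|\le2$.

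Place the points of $J\cup U$ on a circle. Two non-adjacent points $s,t$ divide the remaining points into two open sides. We call $\{s,t\}$ a \emph{split} if every $X_l$ which meets both open sides contains both $s$ and $t$.

We use Woodall's theorem~\cite{Wo}. A loopless digraph on $r\ge2$ vertices has a directed Hamiltonian cycle if $d^+(u)+d^-(v)\ge r$ for all $u\ne v$ with no arc from $u$ to $v$.

\begin{lemma}\label{lem:order}
There is a list consisting of the points of $J$, followed by the points $u_1,\ldots,u_r$ of $U$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The list, read cyclically, has no split.
\item Each $u_i$ which is neither first nor last in the list lies between two points of some $X_l$ not containing $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Case 1:} $|J|\le1$, and two of the sets, say $X_1$ and $X_2$, intersect exactly in $J$.

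After $J$, list the points of $X_1\setminus J$ and $X_2\setminus J$ alternately, starting with $X_1$. This cyclic order has no split. Indeed, one of the points $s,t$ of a split would miss one of the two sets, say $X_1$; the other case is symmetric. Then one open side avoids $X_1$. It therefore consists of a single point, whose neighbours $s$ and $t$ both belong to $X_1$. This is a contradiction.

Now add $X_3,\ldots,X_k$ one at a time. The number of new points of $X_l$ is at most $|X_l\setminus X_1|=|X_1\setminus X_l|$. Insert them immediately after distinct points of $X_1\setminus X_l$. Suppose that this creates a split $\{s,t\}$.

Assume first that both open sides contain old points. If $s$ and $t$ are old, we have a split of the old order. Otherwise every old set meets at most one open side. Since the sets have at least three points, we can replace the new points among $s,t$ by neighbouring old points, keep both sides non-empty, and again obtain a split of the old order. Both alternatives are impossible.

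Hence one open side contains only new points. These are never adjacent, so the side is a single point of $X_l$. Its predecessor is not in $X_l$, although $X_l$ meets both sides. This contradiction proves~(a). Property~(b) holds with $l=1$ or $l=2$, by the alternation.

\smallskip\noindent\textsc{Case 2:} $|J|=2$, or any two sets have a common point outside $J$.

For $u\in U$ put $A_u:=\{l:u\in X_l\}$. This is a non-empty proper subset of $\{1,\ldots,k\}$. Draw an arc $u\to v$ if $A_v\not\subseteq A_u$. If $l\notin A_u$, then $u$ has arcs to all of $X_l\setminus J$, so $d^+(u)\ge q$. If $l\in A_v$, then all points of $U\setminus X_l$ have arcs to $v$, so $d^-(v)\ge r-q$.

By Woodall's theorem there is a Hamiltonian cycle $u_1,\ldots,u_r$. Start it so that $A_{u_1}$ is maximal under inclusion. With $u_{r+1}:=u_1$, we have the following two properties.
\begin{itemize}
\item[(F)] For every $i$, some set contains $u_{i+1}$ but not $u_i$.
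\item[(B)] For every $i\ge2$, some set contains one of $u_1,\ldots,u_{i-1}$ but not $u_i$.
\end{itemize}
Property~(B) holds because $A_{u_1}$ is maximal and $A_{u_2}\not\subseteq A_{u_1}$.

If $J\ne\emptyset$, then (F) gives~(b). If $J=\emptyset$ and (b) failed at $u_i$, then the sets given by (F) and (B) would lie on opposite sides of $u_i$ in the list. They would be disjoint, which is excluded.

To prove~(a), let $\{s,t\}$ be a split. The points of $J$ are adjacent, so we may take $t=u_i$ and assume that $s$ precedes $t$ in the list.

Let $s\in U$. If $J\ne\emptyset$, the set given by (F) at $s$ meets both sides and misses $s$, which is impossible. If $J=\emptyset$, the sets given by (F) at $s$ and at $t$ are disjoint, which is excluded.

Let $s\in J$ and $|J|=2$. Then every set meets the side containing the other point of $J$. The opposite side is $\{u_1,\ldots,u_{i-1}\}$ or $\{u_{i+1},\ldots,u_r\}$. By (B) or (F), it is met by a set which misses $t$, a contradiction.

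Finally, let $J=\{s\}$. The sets given by (B) and (F) at $t$ miss $t$, so each of them meets only one side. They intersect exactly in $J$, which is excluded.
\end{proof}

The points on the circle divide it into \emph{arcs}. The points of a single $X_l$ group these arcs into \emph{blocks}.

\begin{lemma}\label{lem:rigid}
Suppose that there is no split. Then a cyclic rearrangement of the arcs in which every block of every $X_l$ remains contiguous is the original cyclic order or its reverse.
\end{lemma}

\begin{proof}
Remove one arc, and replace each block containing it by its complement. The rearrangements in question correspond to the linear orders of the remaining arcs in which certain prescribed sets are consecutive. By Booth and Lueker~\cite{BL}, these are the leaf orders of a PQ-tree. This is a rooted ordered tree in which the children of each P-node may be permuted arbitrarily and the children of each Q-node may be reversed.

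Suppose that the tree has an internal node other than the root. Its leaves form an interval $I$ of arcs whose endpoints $s,t$ are not adjacent. Reversing $I$ keeps all prescribed sets consecutive. Hence a prescribed set which meets $I$ either contains $I$ or is contained in it.

Since $\{s,t\}$ is not a split, some $X_l$ meets both open sides and misses, say, $s$. The block of $X_l$ around $s$ contains both arcs at $s$ and neither arc at $t$. So both this block and its complement violate the conclusion of the previous paragraph.

Thus the root is the only internal node. The set $X_1$ has at least three blocks, and one of them has at least two arcs. So not every order is allowed, and the root is a Q-node.
\end{proof}

\subsection{Vanishing of the mixed differences}\label{sec:vanish}

\begin{proposition}\label{prop:vanish}
We have $\Theta(a)=0$ for every wall configuration with $k\ge2$.
\end{proposition}

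\begin{proof}
We use induction on $j=|J|$ and, for fixed $j$, on the number of free indices. The induction hypothesis has two consequences. First, Lemma~\ref{lem:transverse} is available. Second, by Lemma~\ref{lem:move}, changing a free vector of a wall configuration with sets $X_1,\ldots,X_k$ does not change $\Theta$. Indeed, the resulting terms have fewer free indices, and their common sets are contained in $J$.

\smallskip\noindent\textsc{Step 1: Realizing $a$ as a walk.}
List the indices of $J$ first, then the other non-free indices $u_1,\ldots,u_r$ in an order to be specified, and then the free indices. Write $a=a(x)$ for the walk or bridge which visits the vectors in this order. For the convex hull we first apply a linear map and positive rescalings, so that all first coordinates equal~$1$ and $S_0=0$.

We close the walk into a cycle, whose arcs include the $n$ increments.
\begin{itemize}
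\item For the convex hull, add a \emph{closing arc} from $S_n$ to $S_0$.
\item In the $B$-case, add a second copy $O$ of the origin, a closing arc from $S_n$ to $O$, and a \emph{pin arc} from $O$ to $S_0$.
\item In the $A$-case, put $O:=S_n$ and add only the pin arc.
\end{itemize}
For the cones, we adjoin $O$ and $S_0$ to $J$ and to every $X_l$ whenever we speak of the cycle. The cycle then consists of three consecutive parts. The \emph{$J$-arcs} join consecutive points of $J$. The \emph{main path} runs from the last point of $J$, or from $u_1$ if $J$ is empty, to $u_r$. The remaining arcs form the \emph{tail}, which contains the closing arc if there is one.

Choose the order $u_1,\ldots,u_r$ by Lemma~\ref{lem:order}, after discarding all but two points of $J$ if there are more. Each $g\in W$ gives a cyclic rearrangement of the arcs.

\smallskip\noindent\textsc{Step 2: Removing accidental dependencies.}
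Let $\Lambda$ be the space of formal linear combinations of the increments, taken modulo their sum in the $A$-case. Then $x$ is a linear map $\Lambda\to\R^d$. To a set $Y$ of $D$ vectors of $a(gx)$ we attach a $d$-dimensional subspace $V(Y)\subseteq\Lambda$. It is spanned by the corresponding formal partial sums for the cones, and by their differences for the convex hull. The set $Y$ is dependent if and only if $x$ is not injective on $V(Y)$. For fixed $g$, different sets give different subspaces.

Put $V_l:=V(X_l)$. Two of these subspaces meet in dimension at most $d-2$. By~(W3), in any subfamily each further $V_l$ raises the dimension of the sum, so~\eqref{eq:rado} holds with $e=d$. Also by~(W3), the dependencies at the $z_l$ give independent vectors of $\ker x$. By Lemma~\ref{lem:generic}, we may therefore assume that a set $Y$ in any $a(gx)$ is dependent only if $V(Y)\in\{V_1,\ldots,V_k\}$.

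For $s\in\{\pm1\}^k$, let $x^s$ be a small perturbation of $x$ which moves only $u_1,\ldots,u_r$ and realizes the signs~$s$. Each $x^s$ is regular, so Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:master}
\sum_{g\in W}\theta_g=0,\qquad\text{where}\qquad\theta_g:=\sum_{s\in\{\pm1\}^k}s_1\cdots s_k\,F(a(gx^s)).
\end{equation}
For the identity we have $\theta_g=\Theta(a)$. We shall show that every $\theta_g$ equals $0$ or $\Theta(a)$. Then~\eqref{eq:master} gives $\Theta(a)=0$.

\smallskip\noindent\textsc{Step 3: The contributing rearrangements.}
If some $V_l$ is not of the form $V(Y)$ for the given $g$, then $F(a(gx^s))$ does not depend on $s_l$, and $\theta_g=0$. So assume that all $V_l$ occur.

A subspace spanned by non-zero vectors with disjoint supports determines these vectors up to scalars. The space $V_l$ is spanned by the sums of the increments over the blocks of $X_l$ which contain neither the closing arc nor the pin arc. The space $V(Y)$ is spanned in the same way by signed sums over consecutive stretches of the rearranged walk. In the $A$-case we compare the preimages of the two spaces in $\R^n$. It follows that all blocks of all $X_l$ are contiguous in the rearranged cycle. Moreover, $g$ attaches a constant sign to each block not containing the closing arc.

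Delete all but one of the $J$-arcs, if there are any, and all but one of the tail arcs. Contiguity is preserved, so Lemma~\ref{lem:rigid} applies for every choice of the retained arcs. Hence the rearranged cycle, read in a suitable direction, again consists of the $J$-arcs in some order, then the main path in its original order, and then the tail arcs in some order. By Lemma~\ref{lem:order}(b), any two consecutive arcs of the main path lie in a common block not containing the closing arc. So the whole main path carries one sign.

Label the points of the rearranged walk according to the three parts of the cycle. Apply $u\mapsto-u$ to $\R^d$ if necessary and, for the convex hull, a translation. This does not affect $F$, and it turns $a(gx)$ into a configuration $b$ with
\begin{equation}\label{eq:same}
\lin\{b_c:c\in J\}=\lin\{a_c:c\in J\},\qquad b_{u_i}-a_{u_i}\in\lin\{a_c:c\in J\}\quad(1\le i\le r).
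\end{equation}
Indeed, the points of $J$ differ from the starting point of the main path by signed sums of $J$-increments, and for the cones the origin is one of these points. The same normalization gives~\eqref{eq:same} for $a(gx^s)$ and $a(x^s)$. Thus $a$ and $b$ have the same $L$, the same $\alpha_{u_i}$, the same dependent sets and the same signs $s_l$.

\smallskip\noindent\textsc{Step 4: Evaluating $\theta_g$.}
Suppose that a free vector of $b$ is negative at some $z_l$. A non-free vector outside $X_l$ is positive there, so the hyperplane spanned by $X_l$ has vectors of $b$ strictly on both sides. After a small perturbation, no subset of $X_l$ spans a facet of the positive hull. The sign $s_l$ then has no effect on the face lattice, and $\theta_g=0$.

Otherwise all free vectors of $b$ are positive at all $z_l$. Then every vector outside $J$ is positive at $z_1+\ldots+z_k$. The vectors in $J$ vanish at this point and are independent. Hence $P(b)$ has interior points, $b$ is a wall configuration, and $\theta_g=\Theta(b)$.

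Replace the free vectors of $b$ one at a time by those of $a$, perturbing the latter slightly beforehand so that all intermediate tuples are wall configurations. As noted at the start of the proof, $\Theta$ does not change. By~\eqref{eq:same}, Lemma~\ref{lem:transverse} applies to $a$ and the resulting configuration. Therefore $\theta_g=\Theta(a)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:hull} and~\ref{thm:cone}}\label{sec:end}
By~\eqref{eq:basis} with $m=D-1$, we can subtract an affine function of the $f$-vector from $F$ so that $F$ vanishes on all cones over simplicial $(D-1)$-polytopes with at most $D+1$ vertices. For Theorem~\ref{thm:cone} we first subtract the constant $F(\R^d)$. By~\eqref{eq:fH}--\eqref{eq:fA}, the new functional still satisfies~(ii), so Proposition~\ref{prop:vanish} applies to it. We show that it vanishes identically.

Let $a$ be a wall configuration with $k\le1$. Let $z$ be the vertex $z_1$ if $k=1$, and any vertex if $k=0$. Put $X:=\{i:a_i(z)=0\}$ and choose $p\notin X$. Choose a linear form $h$ with $h(z)>0$, and define $a'$ by replacing $a_p$ with
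\[
a_p':=\eta h-\sum_{i\in X}a_i,
\]
where $\eta>0$ is small. The inequalities indexed by $X\cup\{p\}$ define a narrow cone around $z$, on which all the other forms are strictly positive. So $a'$ is a wall configuration with the same sets, and its small perturbations define cones with at most $D+1$ facets. By duality and our normalization, $\Theta(a')=0$. By Lemma~\ref{lem:move}, $\Theta(a)$ is therefore a signed sum of mixed differences of order $k+1$.

For $k=1$, these vanish by Proposition~\ref{prop:vanish}. Hence all first differences vanish. For $k=0$, we conclude that $F(a)=\Theta(a)=0$.

Every cone over a simplicial $(D-1)$-polytope with at most $N$ vertices equals $\pos a$ for a wall configuration with $k=0$: take its generators and add interior vectors. This proves~(iii) in both theorems.\qed

\end{document}
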